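\documentclass[oneside]{amsart}
\usepackage{amssymb,geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\Lh}{\widehat{\mathcal L}}
\newcommand{\I}{\mathrm I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\PSL}{\mathrm{PSL}(2,\R)}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Manhattan Curves and Pressure Metrics via Shears]{Manhattan Curves and Pressure Metrics for Punctured Surfaces via Shear Coordinates}
\author{Claude}
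\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kao's theorems on Manhattan curves, entropy rigidity and the pressure metric for finite area hyperbolic surfaces with cusps. An ideal triangulation attaches explicit probability vectors to each hyperbolic structure. Analyticity then comes from one compact operator on holomorphic functions of two variables. Rigidity is the equality case of the inequalities of H\"older and Jensen, and the pressure metric is a Fisher information.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be an oriented surface of finite type, with negative Euler characteristic and at least one puncture. Write $\Gamma=\pi_1S$, and let $\TT(S)$ be the Teichm\"uller space of complete finite area hyperbolic structures on $S$. Kao \cite{Kao19} proved that the Manhattan curve of two such structures is analytic and detects whether they coincide, and constructed a pressure metric on $\TT(S)$. This paper gives a simpler proof of all four main theorems of \cite{Kao19}.

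For closed surfaces these results go back to Burger \cite{Bur93}, Sharp \cite{Sha98}, Thurston (see \cite{Wol86}), McMullen \cite{McM08}, and Pollicott and Sharp \cite{PS16}. As in \cite{Kao19}, that case is not treated again. With cusps, the proofs of analyticity known to us \cite{Kao18,Kao19,BCK20,BCKM21} all rest on the thermodynamic formalism of countable Markov shifts, applied in the finite area case to the coding of Ledrappier and Sarig \cite{LS08}. Reyes and Wang \cite{RW26} and Kim, Oh and Zimmer \cite{KOZ26} avoid this formalism and work with all relatively Anosov groups, but the regularity they obtain is $C^1$.

We now state the results. Let $\rho_1,\rho_2:\Gamma\to\PSL$ be finite area Fuchsian representations which are \emph{type-preserving}, meaning that they send the same elements to parabolics. Denote by $\ell_1(\gamma),\ell_2(\gamma)$ the translation lengths of $\rho_1(\gamma),\rho_2(\gamma)$, and by $d_1(\gamma),d_2(\gamma)$ the distances by which they move chosen base points of the hyperbolic plane $\HH$.

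\begin{defn}[Manhattan Curve]
For $a,b\ge0$, not both zero, let $\delta^{a,b}$ be the critical exponent of
\[
Q^{a,b}(s)=\sum_{\gamma\in\Gamma}e^{-s(a\,d_1(\gamma)+b\,d_2(\gamma))}.
\]
The \emph{Manhattan curve} is $\mathcal C(\rho_1,\rho_2)=\{(a,b):\delta^{a,b}=1\}$.
\end{defn}

\begin{thmx}\label{A}
The curve $\mathcal C(\rho_1,\rho_2)$ is real analytic. It is a line segment if $\rho_1$ and $\rho_2$ are conjugate, and it is strictly convex otherwise.
\end{thmx}

\begin{defn}
The \emph{Bishop--Steger entropy} and the \emph{intersection number} are
\[
h_{\rm BS}(\rho_1,\rho_2)=\lim_{T\to\infty}\frac1T\log\#\{[\gamma]:0<\ell_1(\gamma)+\ell_2(\gamma)\le T\},
\qquad
\I(\rho_1,\rho_2)=\lim_{n\to\infty}\frac{\ell_2(\gamma_n)}{\ell_1(\gamma_n)}.
\]
Here $(\gamma_n)$ is any sequence of closed geodesics of $\rho_1(\Gamma)\backslash\HH$ that equidistributes to the Liouville measure.
\end{defn}

It is classical that such sequences exist. We will prove that both limits exist. We also show that $h_{\rm BS}$ is unchanged if one counts the elements with $d_1+d_2\le T$, or their conjugacy classes. The first part of the next theorem is due to Bishop and Steger \cite{BS93}, and the second is attributed to Thurston.

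\begin{thmx}\label{B}
We have $h_{\rm BS}(\rho_1,\rho_2)\le\frac12$ and $\I(\rho_1,\rho_2)\ge1$. In each case, equality holds exactly when $\rho_1$ and $\rho_2$ are conjugate.
\end{thmx}

\begin{rem}
By the Fenchel--Nielsen isomorphism theorem (see \cite{Kap09}), $\rho_2\rho_1^{-1}$ is induced by a homeomorphism of the quotient surfaces. Conjugating $\rho_2$ by a reflection changes none of the quantities above. So we may assume that this homeomorphism preserves orientation, and regard $\rho_1,\rho_2$ as points of $\TT(S)$. Then ``conjugate'' means conjugate in $\PSL$. Without this convention it must be read in $\mathrm{PGL}(2,\R)$.
\end{rem}

Now let $\rho_t$ be an analytic path in $\TT(S)$. The geodesic flows are modelled by one Markov shift $\sigma$, with potentials $\tau_t$ whose periods are the lengths of closed geodesics. If $m$ is the equilibrium state of $-\tau_0$, the \emph{pressure norm} is
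\begin{equation}\label{norm}
\|\dot\rho_0\|^2=\frac{\Var(\dot\tau_0,m)}{\int\tau_0\dd m},
\qquad
\Var(f,m)=\lim_{n\to\infty}\frac1n\int\Big(\sum_{r<n}f\circ\sigma^r\Big)^2\dd m .
\end{equation}
We compute it in the model of Section \ref{s:coding}. The model of \cite{Kao19} gives the same value (Section \ref{s:indep}).

\begin{thmx}[The Pressure Metric]\label{C}
The function $\I$ is real analytic on $\TT(S)\times\TT(S)$, and
\[
\|\dot\rho_0\|^2=\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}\I(\rho_0,\rho_t).
\]
This defines a real analytic Riemannian metric on $\TT(S)$.
\end{thmx}

\begin{thmx}\label{D}
Write $\mathcal C(\rho_0,\rho_t)$ as the graph of a function $\chi_t$. Then, for $0<s<1$,
\[
\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}\chi_t(s)=s(s-1)\,\|\dot\rho_0\|^2 .
\]
\end{thmx}

The proof rests on two observations. First, for Liouville measure, a geodesic that crosses an edge of an ideal triangulation towards the point $z$ has just turned left or right with probabilities $\frac z{1+z}$ and $\frac1{1+z}$. Thus two hyperbolic structures give two explicit families of probability vectors $(p_w)$ and $(q_w)$, from which the shear coordinates can be read off. The Manhattan curve is the level set $\lambda=1$ of an eigenvalue
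\[
\lambda(a,b)=\int\sum_w p_w^{\,a}q_w^{\,b}\dd\nu ,
\]
where $\nu$ is the corresponding eigenmeasure. Rigidity and the second derivatives reduce to elementary facts about such sums. Second, if the boundary coordinates of the two structures are treated as independent complex variables, the non-smooth boundary map disappears and the transfer operator becomes compact. This gives analyticity in all parameters at once.

Besides shear coordinates, the tools are normal families, the Schauder--Tychonoff theorem, and the perturbation of a simple eigenvalue. They replace the following ingredients of \cite{Kao19}: the coding and estimates of \cite{LS08}, the theory of countable Markov shifts and their suspension flows, the results of \cite{PPS15,Kao18}, marked length spectrum rigidity, and holomorphic motions. General facts about countable shifts are quoted only in Section \ref{s:indep}, to compare the definitions of the pressure norm in different models.

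The individual devices have well-known sources. Left-right cutting sequences appear in Series \cite{Ser85}, and the shear matrices in Fock \cite{Foc97} and Penner \cite{Pen12}. Transfer operators on holomorphic functions are due to Ruelle \cite{Rue76} and, for the Gauss map, to Mayer \cite{May90}. Our Perron--Frobenius argument is of the standard kind, cf.\ \cite{Bow75}. The weights $p_w$ form a $g$-function in the sense of Keane \cite{Kea72}. For zero shears they are the classical two-step transition probabilities of continued fractions \cite{IK02}. For normalized potentials on finite shifts, the variance is described as an $L^2$ norm and as a Fisher information in \cite{GKLM18,LR21}.

Section \ref{s:prelim} recalls the background. Section \ref{s:coding} constructs the probability vectors and computes the intersection number. Section \ref{s:op} studies the transfer operator. Theorems \ref{A} and \ref{B} are proved in Section \ref{s:man}, and Theorems \ref{C} and \ref{D} in Section \ref{s:metric}.

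\section{Preliminaries}\label{s:prelim}

\subsection{Shear Coordinates}

Fix an ideal triangulation of $S$. A point of $\TT(S)$ realizes its lift as a tessellation of $\HH$ by ideal triangles. The \emph{vertices} of the tessellation are the parabolic fixed points, which form a countable dense subset of the circle.

Let $E$ be the finite set of $\Gamma$-orbits of edges equipped with a transverse direction. After crossing $i\in E$, one leaves the next triangle through its left or its right side. We denote these directed edges by $iL$ and $iR$. Both $L$ and $R$ are permutations of $E$, and each of their cycles goes once around a puncture.

A directed edge $i$ determines a unique upper half-plane coordinate in which the edge is the imaginary axis, crossed from left to right, and the triangle behind it has vertices $-1,0,\infty$. The triangle ahead then has vertices $0,e^{x_i},\infty$. The number $x_i$ is the \emph{shear}.

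\begin{thm}[Shear Coordinates; \cite{Thu98,Pen12}]
The map $\rho\mapsto x=(x_i)$ is a real analytic diffeomorphism from $\TT(S)$ onto the linear space $V$ of all $x\in\R^E$ such that $x_i$ does not depend on the direction of $i$, and $x$ sums to zero over each cycle of $L$ and of $R$.
\end{thm}

A \emph{path} $w$ from $i$ to $j$ is an edge $i\in E$ together with a word in $L,R$ that carries $i$ to $j$. It is also determined by its word and its final edge. To the two one-letter paths starting at $i$ we attach the matrices
\[
\begin{pmatrix}e^{x_i/2}&0\\0&e^{-x_i/2}\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}\ \text{ for }L,
\qquad
\begin{pmatrix}e^{x_i/2}&0\\0&e^{-x_i/2}\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}\ \text{ for }R,
\]
and we extend to all paths by $M^x_{vw}=M^x_vM^x_w$. The M\"obius map $M_w^x$ converts the coordinate of the last edge of a lift of $w$ into the coordinate of the first edge. For one letter, this is checked on the three vertices of the triangle crossed. In particular, if $w$ is closed, then $M^x_w$ is the holonomy of $w$, written in the coordinate of its first edge.

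Given $x,y\in V$, the bijection between the vertices of the two tessellations preserves cyclic order. It therefore extends to an equivariant homeomorphism of the circle. In the coordinates of an edge $i$, this gives an increasing homeomorphism $h$ of $(0,\infty)$. We omit $i$ from the notation. By construction,
\begin{equation}\label{h}
h\circ M^x_w=M^y_w\circ h,\qquad h(e^{x_i})=e^{y_i}.
\end{equation}

\subsection{Simple Eigenvalues}

Nonzero eigenvalues of a compact operator are isolated in its spectrum. We use the following consequence of the contour integral formula for spectral projections.

\begin{thm}[{\cite[Chapter VII]{Kat76}}]\label{kato}
Let $T_u$ be bounded operators on a complex Banach space, depending holomorphically on finitely many parameters $u$. Let $\lambda$ be an isolated, algebraically simple eigenvalue of $T_{u_0}$. Then for $u$ near $u_0$, the operator $T_u$ has an isolated eigenvalue $\lambda_u$ whose spectral projection $\Pi_u$ has rank one. Both are holomorphic in $u$, and $\lambda_{u_0}=\lambda$.
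\end{thm}

We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants. The constants may depend on the hyperbolic structures and the exponents, but never on a path or its length.

\section{Coding Geodesics on Finite Area Surfaces}\label{s:coding}

\subsection{Blocks and Their Probabilities}

Let $\C_+$ be the right half-plane. Every $M_w^x$ preserves it, because its entries are non-negative. If $M_w^x=\left(\begin{smallmatrix}\alpha&\beta\\ \alpha'&\beta'\end{smallmatrix}\right)$, put
\[
p^x_w(z)=\frac{\mathrm d\log M^x_wz}{\mathrm d\log z}=\frac{z}{(\alpha z+\beta)(\alpha'z+\beta')}.
\]
We often drop the superscript $x$. The chain rule and a direct computation give
\begin{equation}\label{chain}
p_{vw}(z)=p_v(M_wz)\,p_w(z),\qquad p_L(z)=\frac z{1+z},\qquad p_R(z)=\frac1{1+z}.
\end{equation}

A \emph{block} is a path with word $LR^kL^{k'-1}$, where $k,k'\ge1$. Let $W_j$ be the set of blocks ending at $j$; it contains one block for each pair $(k,k')$. A \emph{chain} is a concatenation of blocks. By cutting before each occurrence of $LR$, every path that begins with $LR$ is written as a chain in exactly one way.

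The next lemma contains all the estimates we need about the cusps.

\begin{lem}\label{est}
Let $x\in V$, and let $z$ range over a compact subset of $\C_+$.
\begin{enumerate}
\item For all paths, $|p_w(z)|\asymp p_w(1)$.
\item For blocks, $p_w(1)\asymp(kk')^{-2}$. For paths with word $L^k$ or $R^k$, $p_w(1)\asymp1/k$.
\item As $u\to x$ in $V\otimes\C$, the ratios $M^u_wz/M^x_wz$ and $p^u_w(z)/p^x_w(z)$ tend to $1$, uniformly in $z$ and in the block $w$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\alpha,\beta\ge0$ we have $|\alpha z+\beta|\asymp\alpha+\beta$, the lower bound coming from the real part. This proves (1).

Let $\xi_r$ be the sum of $x$ over the first $r$ edges of a path with word $L^k$ or $R^k$. The matrix of this path is, respectively,
\[
e^{-\xi_k/2}\begin{pmatrix}e^{\xi_k}&e^{\xi_1}+\dots+e^{\xi_k}\\0&1\end{pmatrix}
\quad\text{or}\quad
e^{\xi_k/2}\begin{pmatrix}1&0\\e^{-\xi_1}+\dots+e^{-\xi_k}&e^{-\xi_k}\end{pmatrix}.
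\]
By the definition of $V$, the linear forms $\xi_r$ on $V$ are periodic in $r$. So each entry of these matrices, and hence of the matrix of any block, is a sum of exponentials of linear forms taken from one finite set. It follows that a nonzero entry at $x$ is comparable to the same entry at $0$. It also follows that the entry at $u$ is $1+o(1)$ times the entry at $x$, uniformly.

The second fact and $|\alpha z+\beta|\asymp\alpha+\beta$ give (3). The first gives (2), because $1/p_w(1)$ is the product of the row sums. At $x=0$ these are $(k+1)k'+1$ and $kk'+1$ for a block, and $k+1$ and $1$ for $L^k$ or $R^k$.
\end{proof}

\begin{lem}\label{prob}
There is $\theta<1$ such that $p_w(z)\le\theta$ for all blocks $w$ and all $z>0$. Moreover,
\begin{equation}\label{sum}
\sum_{w\in W_j}p_w(z)=1,\qquad \sum_{w\in W_j,\ k'=1}p_w(z)=\frac1{1+z}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{chain}, $p_w(z)$ is a product of factors less than $1$. If the block starts at $i$, the first factor is $p_L(\zeta)$ for some $\zeta<e^{x_{iL}}$, since the second letter is $R$. This gives $\theta$.

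Name the paths ending at $j$ by their words. By \eqref{chain}, $p_w=p_{Lw}+p_{Rw}$. Iterating this identity gives
\[
1=\sum_{k'\ge1}p_{RL^{k'-1}},\qquad p_{RL^{k'-1}}=\sum_{k\ge1}p_{LR^kL^{k'-1}},
\]
since the remainders tend to zero by Lemma \ref{est}. Both formulas follow.
\end{proof}

In particular, every block map contracts the distance $|\log z-\log z'|$ on $(0,\infty)$ by the factor $\theta$.

\begin{lem}\label{irr}
Any two elements of $E$ are joined by a chain.
\end{lem}

\begin{proof}
The words of blocks generate a semigroup of permutations of $E$. It is a group because $E$ is finite. It contains $LR$ and $LR^2$, hence $R$ and $L$. It therefore contains $LR^{-1}L$, which reverses the direction of every edge. Since $S$ is connected, the group is transitive.
\end{proof}

A geodesic that crosses $i$ and then turns $L,R$ ends in the interval
\[
A_i=\big[e^{x_i},\,e^{x_i}(1+e^{x_{iL}})\big].
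\]
Let $A$ be the disjoint union of the $A_i$, and let $m$ be the measure $\mathrm dz/z$ on $A$, normalized to have mass one. At a point $z\in A_j$, the symbol $\sum_w$ means the sum over $W_j$.

If $z\in A_i$ is not a vertex, the sequence of turns leading to $z$ is infinite. It is not eventually constant, because the edges issuing from a vertex accumulate only at that vertex. So it splits into blocks $w_1w_2\cdots$. Thus, apart from vertices, $A$ is partitioned by the intervals $M_wA_j$ with $j\in E$ and $w\in W_j$. The map $\sigma(M_wz)=z$ is the shift on sequences of blocks. A change of variables gives
\begin{equation}\label{inv}
\int f\dd m=\int\sum_wp_w(z)f(M_wz)\dd m(z).
\end{equation}
Together with \eqref{sum}, this shows that $m$ is $\sigma$-invariant.

\subsection{Pairs of Representations}

From now on $x,y\in V$ are the shears of $\rho_1,\rho_2$. The objects $A,m,\sigma,M_w,p_w$ refer to $x$, and $\theta$ is chosen to work for both $x$ and $y$. For $z\in A_j$ and a chain $w$ ending at $j$, put
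\[
q_w(z)=p^y_w(h(z)).
\]
Then $p=(p_w)_{w\in W_j}$ and $q=(q_w)_{w\in W_j}$ are probability vectors that depend continuously on $z$, and $p_w\asymp q_w\asymp(kk')^{-2}$ for blocks. All the rigidity statements come from the next lemma.

\begin{lem}\label{rigid}
We have $p=q$ everywhere on $A$ if and only if $x=y$.
\end{lem}

\begin{proof}
If $p=q$, the second formula in \eqref{sum} gives $h(z)=z$ on $A_j$. At $z=e^{x_j}$ this says $y_j=x_j$. The converse is clear.
\end{proof}

Define the \emph{geometric potentials} on $A$ by
\[
\tau^x(M_wz)=-\log p_w(z),\qquad\tau^y(M_wz)=-\log q_w(z)\qquad(z\in A_j,\ w\in W_j).
\]
The turns of a closed geodesic $\gamma$ form a closed chain $w=w_1\cdots w_n$. Let $z\in A$ be the attracting fixed point of $M_w$. Then $h(z)$ is the attracting fixed point of $M^y_w$, and $q_w(z)$ is its multiplier. Hence
\begin{equation}\label{period}
\ell_2(\gamma)=-\log q_w(z)=\sum_{r<n}\tau^y(\sigma^rz).
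\end{equation}
The same holds for $\ell_1$, $p_w$ and $\tau^x$.

\begin{prop}\label{inter}
The intersection number is well defined, and
\[
\I(\rho_1,\rho_2)=\frac{\int\tau^y\dd m}{\int\tau^x\dd m}
=1+\frac{\int\sum_wp_w\log(p_w/q_w)\dd m}{\int\tau^x\dd m}.
\]
\end{prop}

\begin{proof}
In the unit tangent bundle of $\rho_1(\Gamma)\backslash\HH$, consider the vectors that cross an edge $i$ and then turn $L,R$. They are parametrized by the endpoints $-\zeta<0$ and $z\in A_i$ of their geodesics. Every geodesic with no endpoint at a vertex meets this section infinitely often in both directions. Liouville measure is a constant multiple of $(z+\zeta)^{-2}\dd\zeta\dd z\dd t$, and integrating out $\zeta$ leaves $\mathrm dz/z$.

We claim that the return time $r$ to the section is at least $\tau^x(z)/2$. Let $z_-<z<z_+$ be the endpoints of the edge where the return takes place. The isometry $\xi\mapsto(\xi+\zeta)/(z-\xi)$ sends our geodesic to the imaginary axis. Comparing the heights at which the images of the two edges cross this axis, we get
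\[
e^{2r}=\frac z\zeta\cdot\frac{(z_-+\zeta)(z_++\zeta)}{(z-z_-)(z_+-z)}
\ \ge\ \frac{z\,(z_+-z_-)}{(z-z_-)(z_+-z)}
=\frac{\mathrm d\log\sigma z}{\mathrm d\log z}=e^{\tau^x(z)}.
\]
Here we used that $\sigma z$ is a constant multiple of $(z-z_-)/(z_+-z)$. This proves the claim.

Let $G$ be the function equal to $\tau^y(z)/r$ along each orbit segment from the section to its first return, and equal to $0$ off these segments. It is bounded, because $\tau^y-\tau^x$ is bounded and $2r\ge\tau^x\ge-\log\theta$. It is continuous at each vector outside the section whose geodesic has no endpoint at a vertex, hence almost everywhere. By \eqref{period}, its integral along a closed geodesic $\gamma$ is $\ell_2(\gamma)$. So for any equidistributed sequence, $\ell_2(\gamma_n)/\ell_1(\gamma_n)$ tends to the Liouville average of $G$.

This average is $c\int\tau^y\dd m$, with $c$ independent of $y$. Taking $y=x$ shows that $1/c=\int\tau^x\dd m$, which proves the first formula. The second follows from \eqref{inv}.
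\end{proof}

\section{A Compact Transfer Operator}\label{s:op}

For real $a,b$ with $a+b>\frac12$, define an operator on $C(A)$ by the uniformly convergent series
\[
\LL f(z)=\sum_wp_w(z)^aq_w(z)^bf(M_wz).
\]
Let $Z_n$ be the sum of $p^x_w(1)^ap^y_w(1)^b$ over all chains $w$ of $n$ blocks.

\begin{thm}\label{RPF}
There are a number $\lambda>0$, a probability measure $\nu$ of full support on $A$, and a continuous function $\varphi>0$ on $A$, such that $\LL^*\nu=\lambda\nu$ and $\LL\varphi=\lambda\varphi$. Moreover:
\begin{enumerate}
\item $Z_n\asymp\lambda^n$;
\item $\lambda$ is a real analytic function of $(a,b,x,y)$;
\item $\nu$ is the only probability eigenmeasure, and for fixed $x$ it is weakly continuous in $(a,b,y)$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: two variables.} Every block begins with $LR$. So the block maps of $x$ and $y$ send $\C_+$ into finitely many discs, whose diameters are the intervals $A_i$ and $h(A_i)$. Choose a closed disc $K$ and an open disc $D$, both centred on $\R$, with $K\subset D$ and $\overline D\subset\C_+$, such that the interior of $K$ contains the point $1$ and the closures of those discs. By Lemma \ref{est}, for all $u\in V\otimes\C$ close to $x$ or $y$ and all blocks $w$,
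\begin{equation}\label{cx}
M^u_w(D)\subset K,\qquad \log p^u_w=-2\log(kk')+O(1)\quad\text{on }D.
\end{equation}
The logarithm is holomorphic in $(u,z)$. Its imaginary part is bounded because the three factors $z$, $\alpha z+\beta$, $\alpha'z+\beta'$ lie in $\C_+$.

Let $B$ be the Banach space of bounded holomorphic functions on $E\times D\times D$, and set
\[
\Lh f(j,z,z')=\sum_{w\in W_j}p^x_w(z)^a\,p^y_w(z')^b\,f\big(i(w),M^x_wz,M^y_wz'\big),
\]
where $i(w)$ is the first edge of $w$. By \eqref{cx}, the series converges uniformly for $(a,b,x,y)$ in a complex neighbourhood of the given parameters, and
\[
\|\Lh f\|\le C\sup_{E\times K\times K}|f|.
\]
So $\Lh$ is compact on $B$ by Montel's theorem. By Cauchy's estimates it depends holomorphically on the parameters, in operator norm.

For real parameters, $\Lh$ also acts as a positive operator on $C(Y)$, where $Y=E\times(K\cap\R)^2$. Identify $A$ with the graph of $h$ in $Y$. By \eqref{h}, $\Lh$ restricts to $\LL$ on $A$. Call a subset of $Y$ \emph{invariant} if, along with a point $(j,z,z')$, it contains the images of that point under all blocks in $W_j$. We claim that
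\begin{equation}\label{min}
\text{every nonempty closed invariant subset of $Y$ contains $A$.}
\end{equation}
Let $(j,z,z')$ belong to the subset, and take a point of $A$ with block sequence $w_1w_2\cdots$. By Lemma \ref{irr}, $w_1\cdots w_n$ extends to a chain ending at $j$. This chain maps $(j,z,z')$ to within $O(\theta^n)$ of the chosen point. Such points are dense in $A$, so \eqref{min} follows.

\emph{Step 2: the eigenmeasure.} By the Schauder--Tychonoff theorem, the map $\nu\mapsto\LL^*\nu/\nu(\LL1)$ fixes a probability measure $\nu$ on $A$. Put $\lambda=\nu(\LL1)$. The support of $\nu$ is invariant, so it is all of $A$. In particular $\nu(A_j)>0$ for every $j$. Lemma \ref{est}(1) now gives
\[
\lambda^n=\nu(\LL^n1)\asymp Z_n,\qquad \|\Lh^n\|\le CZ_n .
\]
This proves (1), and shows that the powers of $\Lh/\lambda$ are bounded on $B$.

\emph{Step 3: simplicity.} By Montel's theorem, a subsequence of $\frac1n\sum_{r<n}\lambda^{-r}\Lh^r1$ converges locally uniformly to some $\varphi\in B$. It satisfies $\Lh\varphi=\lambda\varphi$ and $\nu(\varphi)=1$, and $\varphi\ge0$ on $Y$.

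The zero set of a non-negative $\lambda$-eigenfunction in $C(Y)$ is invariant. By \eqref{min}, if such a function vanishes somewhere, then its $\nu$-integral is zero. Hence $\varphi>0$ on $Y$. If $g\in C(Y)$ is any real $\lambda$-eigenfunction, the same observation applied to $g-\min(g/\varphi)\,\varphi$ gives $\min(g/\varphi)=\nu(g)$. Doing this also for $-g$, we get $g=\nu(g)\varphi$.

Taking real and imaginary parts, every $\lambda$-eigenfunction in $B$ is a multiple of $\varphi$ on $Y$, and so everywhere by the identity theorem. There is no Jordan block, because the powers of $\Lh/\lambda$ are bounded. Thus $\lambda$ is algebraically simple.

\emph{Step 4: perturbation.} Theorem \ref{kato} gives $\lambda_u$ and $\Pi_u$ for parameters $u$ near the given ones. At the given parameters $\Pi_u1=\varphi$, so nearby $\Pi_u1$ has positive real part on $Y$. For real $u$, let $\nu_u$ be any probability eigenmeasure of the corresponding operator $\LL$. Integrating the equation $\Lh\Pi_u1=\lambda_u\Pi_u1$ against $\nu_u$ shows that the eigenvalue of $\nu_u$ is $\lambda_u$. This proves (2).

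It also follows that $\nu_u\circ\Pi_u=\nu_u$ on $B$. Since $\Pi_u$ has rank one, $\nu_u(f)=\Pi_uf/\Pi_u1$ for $f\in B$. The functions that are polynomial in $z$ on each component belong to $B$ and are dense in $C(A)$, so (3) follows.
\end{proof}

We record the identity $\lambda=\nu(\LL1)$:
\begin{equation}\label{key}
\lambda(a,b)=\int\sum_wp_w^{\,a}q_w^{\,b}\dd\nu .
\end{equation}
By \eqref{inv} and uniqueness, $\nu=m$ when $(a,b)=(1,0)$, and also when $x=y$ and $a+b=1$.

\section{Manhattan Curves and Rigidity}\label{s:man}

\begin{lem}\label{lam}
On the half-plane $a+b>\frac12$, the function $\lambda(a,b)$ has the following properties.
\begin{enumerate}
\item $\log\lambda$ is convex, and both its partial derivatives are at most $\log\theta<0$.
\item $\lambda(1,0)=\lambda(0,1)=1$, and $\lambda\to\infty$ as $a+b\downarrow\frac12$ with $a,b$ bounded.
\item For $0<s<1$ we have $\lambda(s,1-s)\le1$, with equality if and only if $x=y$.
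\end{enumerate}
\end{lem}

\begin{proof}
Since $\log\lambda=\lim\frac1n\log Z_n$, (1) follows from H\"older's inequality and the bound $p^x_w,p^y_w\le\theta$ for blocks. Part (2) follows from \eqref{key}, \eqref{sum} and $p_w\asymp q_w\asymp(kk')^{-2}$. For (3), H\"older's inequality gives $\sum_wp_w^sq_w^{1-s}\le1$, with equality exactly where $p=q$. This sum is continuous and $\nu$ has full support, so \eqref{key} and Lemma \ref{rigid} finish the proof.
\end{proof}

\begin{prop}[Bowen's Formula]\label{bowen}
For $a,b\ge0$, not both zero, $\delta^{a,b}$ is the unique $s>\frac1{2(a+b)}$ with $\lambda(sa,sb)=1$.
\end{prop}

\begin{proof}
Mark on each directed edge the point with coordinate $\sqrt{-1}$. The distance $d$ between the marked points at the two ends of a lifted path $w$ satisfies $2\cosh d=\|M_w\|^2$, where the norm is Euclidean.

The graph dual to the tessellation is a tree. So nonempty paths correspond bijectively to $\Gamma$-orbits of ordered pairs of distinct edges. The group $\Gamma$ acts freely on edges, with finitely many orbits. Hence these pairs are represented by $(e,\gamma e')$, with $\gamma\in\Gamma$ and $e,e'$ in a finite set. The corresponding distances in the two structures are $d_1(\gamma)+O(1)$ and $d_2(\gamma)+O(1)$. Thus $Q^{a,b}(1)$ converges if and only if
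\[
\sum_{\text{paths }w}\|M^x_w\|^{-2a}\|M^y_w\|^{-2b}<\infty .
\]

Prefixing $LR$ maps paths injectively to chains and changes norms by bounded factors. So we may sum over chains only. For a nonempty chain, the ratio of the two row sums of $M_w$ is $M_w(1)\in A$, and therefore $\|M_w\|^{-2}\asymp p_w(1)$. The same holds for $y$. So $Q^{a,b}(1)$ converges if and only if $\sum_nZ_n$ does.

If $a+b\le\frac12$, then $Z_1=\infty$. Otherwise, by Theorem \ref{RPF}(1), convergence means $\lambda(a,b)<1$. Apply this to $(sa,sb)$ and use Lemma \ref{lam}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{bowen}, the Manhattan curve is the set $\{a,b\ge0:\lambda(a,b)=1\}$. By Lemma \ref{lam}(1) and (2), it is the graph of a convex function $\chi$ on $[0,1]$, with $\chi(0)=1$ and $\chi(1)=0$. Since $\partial_b\lambda<0$, the implicit function theorem shows that $\chi(s)$ is analytic in $(s,x,y)$, including at the endpoints.

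If $x=y$, then $\chi(s)=1-s$ by Lemma \ref{lam}(3). If $x\ne y$, the same lemma gives $\chi(\frac12)<\frac12$, so $\chi$ is not affine. Being analytic, it is not affine on any interval. Hence it is strictly convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Jensen's inequality, $\sum_wp_w\log(p_w/q_w)\ge0$, with equality exactly where $p=q$. This sum is continuous on $A$. So the statement about $\I$ follows from Proposition \ref{inter} and Lemma \ref{rigid}. By Proposition \ref{bowen} and Lemma \ref{lam}, $\delta:=\delta^{1,1}\le\frac12$, with equality exactly when $x=y$. It remains to show that the limit $h_{\rm BS}$ exists and equals $\delta$.

For $z\in A_j$, let $N(z,T)$ be the number of chains $w$ ending at $j$, including the empty one, with $p_w(z)q_w(z)\ge e^{-T}$. For $s>\delta$ we have $\lambda(s,s)<1$, and so $N(z,T)=O(e^{sT})$.

For $\frac14<s<\delta$ we have $\lambda(s,s)>1$. If $\varphi$ is the corresponding eigenfunction, there is therefore a finite set $\mathcal F$ of blocks such that
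\[
\sum_{w\in\mathcal F\cap W_j}\big(p_w(z)q_w(z)\big)^s\varphi(M_wz)\ge\varphi(z)\qquad(j\in E,\ z\in A_j).
\]
Sorting chains by their last block gives
\[
N(z,T)\ge\sum_{w\in\mathcal F\cap W_j}N\big(M_wz,\ T+\log(p_w(z)q_w(z))\big).
\]
Let $T_0$ bound $-\log(p_wq_w)$ for $w\in\mathcal F$. For small $c>0$ we have $N(z,T)\ge c\,\varphi(z)e^{sT}$ when $0\le T\le T_0$. The two displayed inequalities extend this to all $T\ge0$, by induction in steps of $-2\log\theta$. Hence $\frac1T\log N(z,T)\to\delta$.

Finally we pass from chains to the group. By the proof of Proposition \ref{bowen}, $\#\{\gamma:d_1+d_2\le T\}$ has upper growth rate at most $\delta$. Hyperbolic conjugacy classes correspond to closed chains up to cyclic rotation. For the element given by a closed chain $w$, both $\ell_1+\ell_2$ and $d_1+d_2$ equal $-\log(p_wq_w)+O(1)$, by \eqref{period} and the same proof. So the upper bound holds for all the counts in the introduction. Conversely, any chain can be closed by prefixing one of finitely many chains (Lemma \ref{irr}), which changes $\log(p_wq_w)$ by $O(1)$. A closed chain with $p_wq_w\ge e^{-T}$ has $O(T)$ rotations. So all these counts have lower growth rate at least $\delta$.
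\end{proof}

\section{The Pressure Metric}\label{s:metric}

Let $\rho_t$ be an analytic path with shears $y(t)$, and put $x=y(0)$. We write $h_t$, $q_w^t$ and $\tau_t=\tau^{y(t)}$ for the objects attached to the pair $(x,y(t))$. Theorems \ref{C} and \ref{D} both follow from one Taylor expansion.

\begin{lem}\label{taylor}
There are continuous, uniformly bounded functions $\eta_w$ such that
\[
\log(q^t_w/p_w)=t\eta_w+O(t^2),
\]
uniformly in the block $w$ and in $z$. Let $F=\sum_wp_w\eta_w^2$ be the Fisher information. Then $\sum_wp_w\eta_w=0$ and, uniformly for $z\in A$ and bounded $b$,
\begin{align}
\sum_wp_w\log(p_w/q^t_w)&=\tfrac12t^2F+O(t^3),\label{KL}\\
\sum_wp_w\,(q^t_w/p_w)^b&=1+\tfrac12b(b-1)t^2F+O(t^3).\label{Hell}
\end{align}
\end{lem}

\begin{proof}
Extend $y(t)$ holomorphically to a small disc on which \eqref{cx} holds. Suppose $z\in A$ has block sequence $w_1w_2\cdots$. The functions $t\mapsto M^{y(t)}_{w_1\cdots w_n}(1)$ are holomorphic with values in $K$, and for real $t$ they converge to $h_t(z)$. By Vitali's theorem, $t\mapsto h_t(z)$ extends holomorphically to the disc, with values in $K$. Since $h_t$ is continuous for real $t$, a second application of Vitali's theorem gives the same conclusion when $z$ is a vertex.

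By \eqref{cx}, the functions $u_w=\log(q^t_w/p_w)$ are then holomorphic in $t$ and uniformly bounded. They vanish at $t=0$, so Cauchy's estimates give the first assertion. Each $\eta_w$ is continuous, being the uniform limit of $u_w/t$ as real $t\to0$. Now
\[
\sum_wp_we^{bu_w}=1+b\sum_wp_wu_w+\tfrac12b^2t^2F+O(t^3).
\]
For $b=1$ the left side equals $1$. This gives \eqref{KL}, and hence $\sum_wp_w\eta_w=0$. Substituting back gives \eqref{Hell}.
\end{proof}

\subsection{The Hessian of the Intersection Number}

\begin{proof}[Proof of Theorem \ref{C}]
For any pair $x,y$, \eqref{key} gives $\lambda(a,b)-1=\int\sum_w(p_w^aq_w^b-p_w)\dd\nu$. As $(a,b)\to(1,0)$ we have $\nu\to m$, and the difference quotients of the integrand converge uniformly. Using \eqref{inv}, we get
\[
\partial_a\lambda(1,0)=-\int\tau^x\dd m,\qquad\partial_b\lambda(1,0)=-\int\tau^y\dd m .
\]
So $\I=\partial_b\lambda(1,0)/\partial_a\lambda(1,0)$, which is analytic in $(x,y)$ by Theorem \ref{RPF}.

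Along the path, Proposition \ref{inter} and \eqref{KL} give
\[
\I(\rho_0,\rho_t)=1+\frac{t^2}2\cdot\frac{\int F\dd m}{\int\tau_0\dd m}+O(t^3).
\]
We have $\dot\tau_0(M_wz)=-\eta_w(z)$ and $\sum_wp_w\eta_w=0$. By \eqref{inv}, $\int\dot\tau_0\cdot(g\circ\sigma)\dd m=0$ for every bounded measurable $g$. So the functions $\dot\tau_0\circ\sigma^n$ have mean zero and are pairwise orthogonal. Hence $\Var(\dot\tau_0,m)=\int\dot\tau_0^2\dd m=\int F\dd m$, and
\begin{equation}\label{fisher}
\|\dot\rho_0\|^2=\frac{\int F\dd m}{\int\tau_0\dd m}=\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}\I(\rho_0,\rho_t).
\end{equation}

This is the Hessian of $\I(\rho_0,\cdot)$ at a critical point. It is thus a quadratic form in $\dot\rho_0$ that depends analytically on $\rho_0$, and it is non-negative. If it vanishes on $\dot\rho_0$, then every $\eta_w$ vanishes identically. The second formula in \eqref{sum} then gives $h_t(z)=z+O(t^2)$ on $A$. Taking $z=e^{x_j}$, we get $\dot y_j(0)=0$ for every $j$, that is, $\dot\rho_0=0$.
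\end{proof}

\subsection{The Variation of Manhattan Curves}

\begin{proof}[Proof of Theorem \ref{D}]
Fix $s$, and write $b=\chi_t(s)=1-s+\varepsilon$. By the proof of Theorem \ref{A}, $\varepsilon$ is an analytic function of $t$ that vanishes at $0$. By \eqref{Hell} and $p_w\asymp(kk')^{-2}$, we have, uniformly on $A$ as $t\to0$,
\begin{align*}
\sum_wp_w^s(q^t_w)^b&=\sum_wp_w(q_w^t/p_w)^b+\sum_wp_w(p_w^{\varepsilon}-1)(q_w^t/p_w)^b\\
&=1+\tfrac12b(b-1)t^2F+O(t^3)+\varepsilon\Big(\sum_wp_w\log p_w+o(1)\Big).
\end{align*}
Integrate against the eigenmeasure for the parameters $(s,b,x,y(t))$. By \eqref{key}, the left side gives $1$. As $t\to0$, this measure tends to $m$, and $b(b-1)\to s(s-1)$. Therefore
\[
\lim_{t\to0}\frac{2\varepsilon}{t^2}=s(s-1)\,\frac{\int F\dd m}{\int\tau_0\dd m},
\]
and \eqref{fisher} completes the proof.
\end{proof}

\subsection{Independence of the Coding}\label{s:indep}

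We finally check that \eqref{norm} is the norm defined in \cite{Kao19}. That definition is made in the following setting. The shift is topologically mixing and has big images and preimages, and its periodic orbits correspond to the closed geodesics. The functions $\tau_0$ and $\dot\tau_0$ are locally H\"older, and their periods are the lengths $\ell(\gamma)$ and the derivatives $\dot\ell(\gamma)$. The function $\dot\tau_0$ is bounded, and the pressure $P(-s\tau_0)$ is finite near $s=1$ and zero at $s=1$.

Our shift on blocks is also such a model. It has big images and preimages because $E$ is finite. It is mixing by Lemma \ref{irr}, since a block is closed when $k$ and $k'$ are the orders of $R$ and $L$. By \eqref{cx} and the Schwarz lemma, the block maps contract the Poincar\'e metric of $D$ uniformly. So $\tau_t$ is locally H\"older uniformly for small complex $t$, and $\dot\tau_0$ is locally H\"older by Cauchy's estimates. Lastly, Lemma \ref{est}(1) and \eqref{inv} show that $P(-s\tau_0)=\log\lambda(s,0)$ and that $m$ is the Gibbs state of $-\tau_0$.

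For any such model we quote two standard facts \cite[Chapter 2]{MU03}, \cite{Sar03}. The pressure $P(g)$ is the exponential growth rate of $\sum_{\sigma^nz=z}\exp\sum_{r<n}g(\sigma^rz)$. The function $P(-s\tau_0+\varepsilon\dot\tau_0)$ is analytic near $(s,\varepsilon)=(1,0)$, where its first and second derivatives are the mean and the variance for $m$.

Let $s(\varepsilon)$ be the zero of this function near $1$. By the first fact, $s(\varepsilon)$ is the threshold of convergence of
\[
\sum_{\gamma\text{ primitive}}\ \sum_{n\ge1}\frac1n\,e^{n(-s\ell(\gamma)+\varepsilon\dot\ell(\gamma))},
\]
so it does not depend on the model. By the second fact, $s'(0)=\int\dot\tau_0\dd m/\int\tau_0\dd m$. This vanishes in our model, hence in every model. Differentiating once more gives $s''(0)=\Var(\dot\tau_0,m)/\int\tau_0\dd m$. Thus all models give the same pressure norm.

\end{document}
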